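# Charge density relaxation in polyampholyte globules beyond the quadratic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact bounds on the dynamic charge density correlation function $C(k,t)$ in the dense phase of a random polyampholyte. Earlier results rest on the quadratic approximation, which has no small parameter inside a globule. For a class of quenched sequence ensembles we show that the quadratic formula for the charge response is an upper bound at any coupling, once its Rouse chain is replaced by a neutral liquid with the same structure and mobility. Steric forces, hydrodynamic interactions and entanglements are all allowed. Let $\kappa^{-1}$ be the Debye length, $q=k/\kappa$, and $\Delta(t)$ the mean square monomer displacement in the neutral liquid. Then the time average of $C$ is at least of order $q^2/(1+\kappa^2\Delta)$, until $\Delta$ becomes of order $k^{-2}$. For free-draining chains with ideal statistics, the decay is no faster than $t^{-1/2}$. With hydrodynamic interactions the initial drop is at most of order $t^{2/3}$, which excludes the $t^{1/2}$ drop predicted earlier. Reptation slows the bound to $t^{-1/4}$. For Bernoulli sequences at high density we also prove the reverse inequality, with an error uniform in the volume, so the exponent $1/2$ is attained.

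## I. INTRODUCTION

A long chain with randomly placed positive and negative charges collapses into a semi-dilute globule. Higgs and Joanny [1] described its interior as a melt of blobs, whose size $\xi$ is comparable to the Debye length $\kappa^{-1}$. Angerman and Shakhnovich [2] calculated how charge fluctuations relax in this phase. With $q=k\xi$, and with $s=t/\tau$ measured in units of the Zimm time of a blob, they found

$$
C(k,t)\approx q^2\times\begin{cases}1-s^{1/2}, & s<1,\\ s^{-1/2}, & 1<s<q^{-4}.\end{cases}\tag{1}
$$

They proposed this result for $\theta$-solvents and $0.1<q<1$. Müller-Nedebock and Vilgis [3] treated chains with a net charge by a similar method. Moldakarimov, Johner and Joanny [4] showed how the relaxation depends on the sequence statistics, and calculated the dielectric relaxation. Single chains at weak coupling were studied in Refs. [5,6].

To our knowledge, all theories of the collective relaxation use the quadratic, or random phase, approximation. Its expansion parameter is the electrostatic energy of a blob divided by $k_{\rm B}T$, which in a globule is of order one. Hydrodynamic interactions and entanglements are also absent from the calculation leading to Eq. (1).

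In this paper we replace the approximation by inequalities that include all of these effects. The main results are Eqs. (13), (17) and (18), which hold at any coupling, and the two-sided estimate Eq. (24).

The tools are known ones: the variational principle for reversible diffusions [7], the Brascamp–Lieb inequality [8], and the positivity of the sine-Gordon measure for charge-symmetric systems [9]. The last of these has been used to obtain *static* mean field bounds and limits for Coulomb gases [10,11]. Our contribution is to combine them into a bound on the dynamics.

## II. MODEL, METHOD AND REGION OF APPLICABILITY

We take chains of $N$ beads in a periodic cube of volume $V$. There are $M$ beads in all, and $c=M/V$. Bead $j$ has position ${\bf R}_j$ and a quenched charge $\theta_j$. With $k_{\rm B}T$ and the elementary charge set to one,

$$
H=H_0({\bf R})+\tfrac12\,\theta\cdot G\theta,\qquad
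G_{jl}=\frac1V\sum_{{\bf p}\ne0}v(p)\,e^{i{\bf p}\cdot({\bf R}_j-{\bf R}_l)},\qquad
v(p)=\frac{4\pi\ell}{p^2}e^{-a^2p^2}.\tag{2}
$$

Here $\ell$ is the Bjerrum length and $a$ is the length over which a charge is smeared. The energy $H_0$ contains the springs and any steric forces that do not depend on the charges. We write

$$
u=G_{jj}\sim\ell/a,\qquad \kappa^2=4\pi\ell c,\qquad q=k/\kappa,\qquad \alpha=c\,v(k)\le q^{-2}.
$$

The beads perform Brownian motion with a mobility matrix $D({\bf R})$, independent of the charges, which may include hydrodynamic interactions. Entanglements may be imposed by reflecting walls at the configurations where chains cross. We assume that $H_0$, $D$ and the walls respect the symmetry of the cube and treat all chains alike. Observables evolve with $e^{-t{\cal L}}$, where ${\cal L}$ is self-adjoint and has the quadratic form

$$
{\cal E}(f)=\langle f^*{\cal L}f\rangle=\langle\nabla f^*\cdot D\,\nabla f\rangle .\tag{3}
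$$

For a wave vector ${\bf k}\neq0$ of the box, put $e_j=e^{i{\bf k}\cdot{\bf R}_j}$. The correlation function per bead and its running average are

$$
C(k,t)=\frac1M\langle\psi^*(t)\psi(0)\rangle,\qquad \psi=\sum_j\theta_je_j,\qquad \bar C(k,t)=\frac1t\int_0^tC(k,t')\,dt' .\tag{4}
$$

The brackets include the average over sequences. We write the joint weight of sequences and conformations as $w(\theta)e^{-H}$. At given $\theta$ this is the Boltzmann distribution, so $w$ only determines how often each sequence occurs. The charges never change during the motion.

Most of our results concern *log-concave ensembles*. In these, $w$ is smooth and even, and for some constant $K$

$$
-\nabla_\theta\nabla_\theta\ln w\ \ge\ K^{-1}\tag{5}
$$

as a matrix. There is no further restriction on $H_0$, $D$ or the walls. Two members of this class are of particular interest.

(i) The *imprinted ensemble* has $w=e^{-|\theta|^2/2}$ and $K=1$, for any $N$ and any coupling. It describes sequences that were equilibrated in the dense phase and then frozen [12]. The matrix $1-\langle\theta\theta^T\rangle=\langle G(1+G)^{-1}\rangle$ is positive semi-definite, with diagonal elements at most $u$. Each moment $\langle\theta_j\theta_l\rangle$ is therefore within $u$ of the value $\delta_{jl}$ used in Ref. [2]. The small differences can add up over a blob, so the charges are not independent.

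(ii) In the *white ensemble*, $w$ is adjusted so that the sequence of each chain is exactly Gaussian and uncorrelated. Appendix A constructs it for $Nu<1$ at any density, with $K=(1-Nu)^{-1}$.

We also treat the *Bernoulli ensemble*, in which $\theta_j=\pm1$. In this case $H_0$ contains only Gaussian springs, as in the Hamiltonian of Ref. [2]. The mobility is a constant $D_0$ and there are no walls. The system is grand canonical, with fugacities that give all $2^N$ sequences the same mean concentration, and $M$ denotes the mean number of beads.

The general inequalities need no assumption about the structure of the dense phase. To extract exponents we use two equal-time properties from the picture of Ref. [1]. The first is that density fluctuations are screened, as specified above Eq. (16). The second is that the chains are not swollen on large scales: for beads of one chain,

$$
\langle|{\bf R}_j-{\bf R}_l|^2\rangle\le b^2|j-l| .\tag{6}
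$$

The length $b$ may be a renormalized one, so Eq. (6) also applies in good solvents.

## III. CALCULATION OF BOUNDS ON THE DYNAMIC CHARGE CORRELATION FUNCTION

Since ${\cal L}$ is self-adjoint and non-negative, $C(k,t)=\int e^{-\lambda t}d\nu(\lambda)$ with a positive measure $\nu$. The charge response at Laplace frequency $z>0$ is

$$
\chi(k,z)=C(k,0)-z\int_0^\infty e^{-zt}C(k,t)\,dt=\int\frac{\lambda}{z+\lambda}\,d\nu(\lambda).\tag{7}
$$

It obeys the variational principle

$$
M\chi=\min_f\left[\langle|\psi-f|^2\rangle+z^{-1}{\cal E}(f)\right],\tag{8}
$$

the minimum being attained at $f=z(z+{\cal L})^{-1}\psi$. For $x>0$ we have $(1-e^{-x})/x\ge1/(1+x)$ and $1-e^{-x}\le2x/(1+x)$. Putting $x=\lambda t$ and integrating with $\nu$ gives

$$
\bar C(k,t)\ge C(k,0)-\chi(k,1/t),\qquad C(k,0)-C(k,t)\le2\chi(k,1/t).\tag{9}
$$

We thus need an upper bound on $\chi$ and a lower bound on $C(k,0)$. We begin with the log-concave ensembles.

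Define a neutral *reference liquid* as follows. It has the mobility and the walls of the charged system. Its equilibrium distribution is the sequence-averaged distribution of ${\bf R}$ in the charged system. For the imprinted ensemble, its energy is $H_0+\frac12\ln\det(1+G)$. The two systems have the same conformational averages, and they give the same ${\cal E}(U)$ for any function $U$ of the positions alone.

Let $F(k,t)$ be the self-correlation function of $e_j$ in the reference liquid, and $\Delta(t)$ the mean square displacement, both averaged over $j$. Applying Eq. (8) to each $e_j$ gives

$$
\chi_0(k,z):=1-z\int_0^\infty e^{-zt}F\,dt=\frac1M\sum_j\min_{U_j}\left[\langle|e_j-U_j|^2\rangle+z^{-1}{\cal E}(U_j)\right].\tag{10}
$$

The Brascamp–Lieb inequality [8] states that a probability density $\propto e^{-{\cal V}}$ with $\nabla\nabla{\cal V}\ge Q$, for a constant positive matrix $Q$, has covariance at most $Q^{-1}$. At fixed ${\bf R}$ the distribution of $\theta$ is even, and one may take $Q=K^{-1}+G$. Therefore

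$$
\Sigma({\bf R}):=\langle\theta\theta^T\rangle_{\bf R}\le(K^{-1}+G)^{-1}\le K.\tag{11}
$$

Every Fourier mode contributes a positive semi-definite matrix to $G$. Keeping only the mode ${\bf k}$, we get $\omega^\dagger G\omega\ge(\alpha/M)|\omega^\dagger e|^2$ for any complex vector $\omega$. For any vector $y({\bf R})$ and number $\beta$, it follows that

$$
\begin{aligned}
\langle|\theta\cdot(y+\beta e)|^2\rangle_{\bf R}
&\le\max_\omega\left[2\,{\rm Re}\,\omega^\dagger(y+\beta e)-K^{-1}|\omega|^2-\frac{\alpha}{M}|\omega^\dagger e|^2\right]\\
&\le K|y|^2+\frac{M}{\alpha}|\beta|^2 .
\end{aligned}\tag{12}
$$

In the last step the terms containing $y$ and $K$ are maximized separately from those containing $\omega^\dagger e$.

Now insert $f=\gamma\sum_j\theta_jU_j({\bf R})$ in Eq. (8), where $\gamma$ is real and the $U_j$ are the minimizers in Eq. (10). Then

$$
\psi-f=\theta\cdot[\gamma(e-U)+(1-\gamma)e],
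$$

which has the form required by Eq. (12). The matrix with elements $\nabla U_j^*\cdot D\nabla U_l$ is positive semi-definite, so Eq. (11) gives

$$
{\cal E}(f)=\gamma^2\sum_{j,l}\langle\Sigma_{jl}\,\nabla U_j^*\cdot D\nabla U_l\rangle\le\gamma^2K\sum_j{\cal E}(U_j).
$$

Hence $\chi\le\gamma^2K\chi_0+(1-\gamma)^2/\alpha$. Minimizing over $\gamma$, we obtain

$$
\boxed{\ \chi(k,z)\le\frac{K\chi_0(k,z)}{1+\alpha K\chi_0(k,z)}\ }\tag{13}
$$

for all $k$, $z$, $N$ and $V$. For $K=1$ the right-hand side is the formula of the quadratic approximation, with the exact self-correlation function of the reference liquid in place of that of a Rouse chain.

Next we bound the equal-time correlations. Let $\Theta=-\sum_je_j\,\partial_{\theta_j}\ln(we^{-H})$. Integration by parts over the charges gives

$$
\langle\psi^*\Theta\rangle=M,\qquad
\langle|\Theta|^2\rangle=\sum_{j,l}\left\langle e_je_l^*\,(G_{jl}-\partial_{\theta_j}\partial_{\theta_l}\ln w)\right\rangle .
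$$

The mode ${\bf p}=-{\bf k}$ of $G$ contributes $M\alpha$ to the second average. The Cauchy–Schwarz inequality then yields

$$
C(k,0)\ge\frac1{\alpha+A},\qquad A=\Lambda+\Gamma,\tag{14}
$$

where

$$
\Lambda=-\frac1M\langle e^\dagger(\nabla_\theta\nabla_\theta\ln w)e\rangle,\qquad
\Gamma=\frac1V\sum_{{\bf p}\ne0,-{\bf k}}v(p)\,S({\bf p}+{\bf k}).\tag{15}
$$

Here $S({\bf p})=M^{-1}\langle|\sum_je^{i{\bf p}\cdot{\bf R}_j}|^2\rangle$ is the structure factor of the total density. In the imprinted ensemble $\Lambda=1$, and in the white ensemble $\Lambda\le1+Nu$ (Appendix A).

Suppose that $S$ is bounded by the screened form $1+12/[b^2(p^2+\xi^{-2})]$ of a semi-dilute solution [13]. In a large box the sum becomes an integral, and

$$
\Gamma\le u+\frac{12}{b^2}\int d^3r\,\frac{\ell}{r}\,\frac{e^{-r/\xi}}{4\pi r}=u+\frac{12\,\ell\xi}{b^2}.\tag{16}
$$

In a $\theta$-globule $\xi\sim b^2/\ell$ [1]. Thus $A$ is bounded independently of $k$ and of the chain length. We do not need $\Gamma$ to be small.

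Let $Y(t)$ be any function such that $K\chi_0(k,1/t)\le q^2Y(t)$. The function $X/(1+\alpha X)$ increases with $X$, so Eqs. (9), (13) and (14) give

$$
\bar C\ge\frac1{\alpha+A}-\frac{q^2Y}{1+\alpha q^2Y}=\frac{1-Aq^2Y}{(\alpha+A)(1+\alpha q^2Y)} .
$$

Using $\alpha\le q^{-2}$ and $\bar C\ge0$, we arrive at

$$
\boxed{\ \bar C(k,t)\ge\frac{q^2}{1+Aq^2}\;\frac{1-Aq^2Y(t)}{1+Y(t)}\ }\tag{17}
$$

The second inequality of Eq. (9) gives, without any time average,

$$
1-\frac{C(k,t)}{C(k,0)}\le2(1+Aq^2)\,Y(t).\tag{18}
$$

There are two useful choices of $Y$. The function $F$ is convex in $t$, so Jensen's inequality gives $\chi_0(k,1/t)\le1-F(k,t)$. By $1-\cos x\le x^2/2$ and the cubic symmetry, this is at most $k^2\Delta(t)/6$. We may therefore take

$$
Y(t)=\tfrac16K\kappa^2\Delta(t).\tag{19}
$$

The second choice involves only equal-time averages. In Eq. (10), let $U_j$ be the mean of $e_l$ over a segment of $n\le N$ consecutive beads that contains $j$. The mean of $|j-l|$ over this segment is at most $(n-1)/2$. Convexity and Eq. (6) then give $\langle|e_j-U_j|^2\rangle\le k^2b^2(n-1)/6$.

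Moreover ${\cal E}(U_j)\le k^2D_n$. Here $D_n$ is the largest value over all such segments of $n^{-2}\sum_{l,m}\langle\|D_{lm}\|\rangle$, where $D_{lm}$ is the $3\times3$ mobility block of beads $l$ and $m$. Thus we may take

$$
Y(t)=K\kappa^2\left[\tfrac16b^2(n-1)+tD_n\right].\tag{20}
$$

For free-draining beads $D_n=D_0/n$. Let $n$ be the smallest integer not less than $(6D_0t)^{1/2}/b$. As long as $n\le N$, Eq. (20) is at most

$$
Y=(t/\tau_{\rm R})^{1/2},\qquad \tau_{\rm R}=\frac{3}{2K^2\kappa^4b^2D_0}.\tag{21}
$$

With $s=t/\tau_{\rm R}$ and $q<1$, Eq. (17) gives $\bar C\gtrsim q^2s^{-1/2}$ for $1<s<(2Aq^2)^{-2}$. Equation (18) limits the initial drop to order $s^{1/2}$. Both regimes of Eq. (1), and the upper limit $s\sim q^{-4}$, have now been obtained as exact bounds.

With hydrodynamic interactions in a solvent of viscosity $\eta$, we have $\|D_{lm}\|\lesssim1/(\eta|{\bf R}_l-{\bf R}_m|)$. Suppose that the mean inverse distance along a chain scales as for an ideal coil. Then $D_n\le d\,n^{-1/2}$ with $d\sim1/(\eta b)$. Let $n$ be the smallest integer not less than $(3dt/b^2)^{2/3}$. As long as $n\le N$, Eq. (20) is at most

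$$
Y=(t/\tau_{\rm Z})^{2/3},\qquad \tau_{\rm Z}=\frac1{3bd}\left(\frac2{K\kappa^2}\right)^{3/2}\sim\frac{\eta}{\kappa^3}.\tag{22}
$$

No preaveraging of the mobility has been used.

We turn to the Bernoulli ensemble. Let $x$ denote the sequence and conformation of one chain, $\psi_1(x)$ its contribution to $\psi$, and $\rho_1(dx)$ the exact one-chain density. Appendix B proves the analogue of Eq. (12). If $y(x)$ changes sign when all charges of the chain are reversed, then

$$
\Big\langle\Big|\sum_\mu y(x_\mu)+\beta\psi\Big|^2\Big\rangle\le\int\rho_1|y|^2+\frac M\alpha|\beta|^2,
$$

where $\mu$ runs over the chains. Take $f=\gamma\sum_\mu f_1(x_\mu)$ in Eq. (8), with $f_1$ odd in the charges. Minimizing over $\gamma$ as before gives

$$
\chi\le\frac{\chi_1}{1+\alpha\chi_1},\qquad
M\chi_1=\min_{f_1}\int\rho_1\left[|\psi_1-f_1|^2+\frac{D_0}{z}|\nabla f_1|^2\right].\tag{23}
$$

The restriction to odd $f_1$ costs nothing, because $\rho_1$ is even and $\psi_1$ is odd. Equation (23) holds for every $N$ and every coupling. It bounds the collective response by that of a single chain in its exact potential of mean force.

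At high density this bound becomes an equality. Let $\chi_{\rm R}$ be the function in Eq. (10) for a free Rouse chain with bond length $b$. Keep $N$, $\kappa$, $a$, $b$ and $D_0$ fixed, and let $\ell\to0$, so that $c\to\infty$. Appendix C proves that

$$
\chi(k,z)=\frac{\chi_{\rm R}}{1+\alpha\chi_{\rm R}}+O(\ell^{1/2}),\qquad C(k,0)=\frac1{1+\alpha}+O(\ell^{1/2}).\tag{24}
$$

The errors are uniform in the volume $V\ge a^3$, for $z$ in any bounded range and $k$ in any bounded range away from zero. The thermodynamic limit may therefore be taken first. By the continuity theorem for Stieltjes transforms, $C(k,t)$ also converges at each $t$.

For an infinite Rouse chain $\Delta(t)=6D_0\int_0^tP(t')\,dt'$, where $P$ is the return probability of a random walk along the chain with hopping rate $3D_0/b^2$. The Laplace transform of $P$ is $[z(z+12D_0/b^2)]^{-1/2}$. Let $N\to\infty$, then $q\to0$, and then $\kappa b\to0$ at fixed $z\tau_0$, where $\tau_0=12/(\kappa^4b^2D_0)$. This gives $\alpha\chi_{\rm R}\to(z\tau_0)^{-1/2}$, and inversion of Eq. (7) yields

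$$
q^{-2}C(k,t)\to e^{s}\,{\rm erfc}\,\sqrt s,\qquad s=t/\tau_0 .\tag{25}
$$

This function behaves as $1-2(s/\pi)^{1/2}$ at short times and as $(\pi s)^{-1/2}$ at long times. It is the result of the quadratic theory of Ref. [2] with the numerical constants restored. The new point is that it is a proved limit of the interacting dynamics.

## IV. DISCUSSION

In terms of the dielectric function $\epsilon=1/(1-\alpha\chi)$, Eq. (13) reads

$$
\epsilon(k,z)\le1+\alpha K\chi_0(k,z).
$$

Within a time $t$, the chains can build up a dielectric constant of at most about $1+\kappa^2\Delta(t)$. A long-wavelength fluctuation cannot be neutralized by a larger factor than this. Under Eq. (5), neither the correlations between the charges nor a strong coupling can circumvent the limit.

This leads to a correction of Eq. (1). The time $\tau$ in that equation is the Zimm time, so it refers to dynamics with hydrodynamic interactions. For such dynamics, Eqs. (18) and (22) show that the relative drop is at most of order $s^{2/3}$. At $s\ll1$ this is much smaller than $s^{1/2}$. The short-time law of Eq. (1) therefore cannot hold in the ensembles considered here, and rescaling the Rouse result by the Zimm time does not repair it.

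To include hydrodynamic screening and entanglements, we insert the standard displacement laws of a neutral semi-dilute $\theta$-solution [13] into Eq. (19). These laws are an input, and we do not derive them. Let $N_{\rm e}$ be the number of blobs between entanglements. For very long chains the result is:

| Time | $\kappa^2\Delta$ | Bound |
|---|---|---|
| $s<1$ | $s^{2/3}$ | $1-C(k,t)/C(k,0)\lesssim s^{2/3}$ |
| $1<s<N_{\rm e}^2$ | $s^{1/2}$ | $\bar C\gtrsim q^2s^{-1/2}$ |
| $s>N_{\rm e}^2$ | $N_{\rm e}^{1/2}s^{1/4}$ | $\bar C\gtrsim q^2N_{\rm e}^{-1/2}s^{-1/4}$ |

The last two lines hold while $Aq^2Y<1/2$. The second line extends to the small wave vectors $q<0.1$ that were left out in Ref. [2]. The third line applies when $q\ll N_{\rm e}^{-1/2}$. It exceeds the continuation of Eq. (1) by a factor $(s/N_{\rm e}^2)^{1/4}$, so the $s^{-1/2}$ law must fail beyond the entanglement time.

The results have three limitations. First, at strong coupling we bound the speed of relaxation only from above. A reverse bound cannot hold in the same generality, since our assumptions allow the system to freeze.

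Second, Eq. (17) concerns the running average. It excludes any power law steeper than the bound, but it does not constrain $C$ at each separate time.

Third, for long chains at strong coupling, the explicit bounds are established for the imprinted ensemble and for other weights that satisfy Eq. (5) with bounded $K$ and $\Lambda$. For uncorrelated sequences we have them when $Nu<1$, and we have Eq. (23) at any coupling without steric forces. We have not proved them for independent charges when steric forces and strong coupling are both present. The obstacle is the equal-time estimate Eq. (12).

## APPENDIX A

We construct the white ensemble. Let $\varepsilon=Nu<1$. The block $G_{11}$ of $G$ that belongs to chain 1 is positive semi-definite with trace $\varepsilon$, so $G_{11}\le\varepsilon$.

Let ${\cal K}$ be the set of even convex functions $h$ on ${\mathbb R}^N$ with $0\le h(\vartheta)\le\varepsilon|\vartheta|^2/2$. This set is convex, and it is compact under locally uniform convergence. For $h\in{\cal K}$, give each chain with sequence $\vartheta$ the weight

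$$
\exp\left[-\tfrac12(1-\varepsilon)|\vartheta|^2-h(\vartheta)\right].
$$

Let $Z(\vartheta)$ be the partition function with the sequence of chain 1 fixed at $\vartheta$ and its weight omitted. The other charges $\theta_r$ and all positions are integrated over. Define

$$
(Th)(\vartheta)=\tfrac12\varepsilon|\vartheta|^2+\ln[Z(\vartheta)/Z(0)].
$$

Because $G_{11}\le\varepsilon$, $Th$ is the logarithm of a mixture of exponentials of convex functions, and so it is convex. It is even and vanishes at the origin, so it is non-negative.

To bound it from above, fix ${\bf R}$ and average over $\theta_r$ with the weight for $\vartheta=0$. The Brascamp–Lieb bound holds for every linear tilt of this weight. Integrating it twice with respect to the tilt gives

$$
\ln\langle e^{-\vartheta\cdot G_{1r}\theta_r}\rangle\le\tfrac12\vartheta\cdot G_{1r}(1-\varepsilon+G_{rr})^{-1}G_{r1}\vartheta\le\tfrac12\vartheta\cdot G_{11}\vartheta .
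$$

The last step is the Schur complement inequality for $G\ge0$. Hence $Z(\vartheta)\le Z(0)$, and $T$ maps ${\cal K}$ into itself.

The map $T$ is continuous by dominated convergence. By the Schauder–Tychonoff theorem it has a fixed point, which is smooth because $Z$ is. At the fixed point, the weight of chain 1 multiplied by $Z(\vartheta)$ is proportional to $e^{-|\vartheta|^2/2}$, as required. Equation (5) holds with $K=(1-\varepsilon)^{-1}$.

Finally, let $\Phi_j=(G\theta)_j$. The block of $-\nabla\nabla\ln w$ for chain 1 is

$$
1+\nabla\nabla\ln Z=1-\langle G_{11}\rangle_\vartheta+{\rm Cov}_\vartheta(\Phi_j,\Phi_l).
$$

The mean of its largest eigenvalue is at most $1+\sum_{j=1}^N\langle\Phi_j^2\rangle$. By Eq. (11), $\langle\Phi_j^2\rangle=\langle(G\Sigma G)_{jj}\rangle\le u$. Therefore $\Lambda\le1+Nu$.

## APPENDIX B

We prove the inequality used for Eq. (23) by the method of Ref. [9]. Let $\Xi$ be the grand partition function, $\zeta_\vartheta$ the fugacity of sequence $\vartheta$, and $\bar n$ the desired mean number of chains of each sequence. The required fugacities minimize $\ln\Xi-\bar n\sum_\vartheta\ln\zeta_\vartheta$. As a function of the $\ln\zeta_\vartheta$ this is strictly convex, and it grows at infinity because every set of occupation numbers has positive weight. The minimum is thus unique, and it is invariant under $\vartheta\to-\vartheta$. Let $\zeta(dx)$ be the fugacity multiplied by the Boltzmann weight of the springs.

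Introduce a real Gaussian field $\phi({\bf r})$ whose covariance is the pair potential $v({\bf r}-{\bf r}')$ of Eq. (2). For a chain $x$, write $\phi(x)=\sum_j\theta_j\phi({\bf R}_j)$. The Coulomb Boltzmann factor is the Gaussian average of $\prod_\mu e^{i\phi(x_\mu)}$. Summing over the number of chains gives the field the weight

$$
\exp\int\zeta\,e^{i\phi(x)}=\exp\int\zeta\cos\phi(x)>0 .
$$

We denote averages with this weight by $\langle\cdots\rangle_\phi$.

Under such averages, $\sum_\mu y(x_\mu)$ is replaced by $\int\zeta\,y\,e^{i\phi(x)}$. A product of two such sums acquires an additional one-chain term. In particular $\rho_1=\zeta\langle\cos\phi(x)\rangle_\phi$.

Let $\Phi({\bf r})=\sum_j\theta_jv({\bf r}-{\bf R}_j)$ be the electrostatic potential. Gaussian integration by parts replaces $\Phi$ by $-i\phi$, and $\Phi({\bf r})\Phi({\bf r}')$ by $v({\bf r}-{\bf r}')-\phi({\bf r})\phi({\bf r}')$. Since $\Phi$ is real, the second rule shows that the covariance of $\phi$ under $\langle\cdots\rangle_\phi$ is at most $v$.

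The Fourier component $\Phi_{\bf k}=\int\Phi\,e^{i{\bf k}\cdot{\bf r}}d^3r$ equals $v(k)\psi$. For odd $y$, the sum $\sum_\mu y(x_\mu)$ is replaced by $i\int\zeta\,y\sin\phi(x)$. Collecting the terms, we find

$$
\Big\langle\Big|\sum_\mu y+\beta\psi\Big|^2\Big\rangle
=\int\rho_1|y|^2+\frac{V|\beta|^2}{v(k)}-\Big\langle\Big|\int\zeta\,y\sin\phi(x)-\frac{\beta\phi_{\bf k}}{v(k)}\Big|^2\Big\rangle_\phi .
$$

The last term is non-positive and $V/v(k)=M/\alpha$, which proves the inequality.

## APPENDIX C

We prove Eq. (24), with $D_0=1$. The constants in the estimates do not depend on $V$. For $V\ge a^3$, the sums $V^{-1}\sum_{\bf p}p^mv(p)$ with $m=0,2,4$ are $O(\ell)$. The covariance bound of Appendix B then gives

$$
\langle\phi(x)^2\rangle_\phi\le N^2u=O(\ell),\qquad \langle\|\nabla\nabla\phi\|^2\rangle_\phi=O(\ell).\tag{C1}
$$

Let $\rho_0$ be the one-chain density of the ideal gas with the same concentrations. For each sequence, $\zeta$ is proportional to $\rho_0$, and $\rho_1$ has the same mass as $\rho_0$. By Eq. (C1), $\langle\cos\phi(x)\rangle_\phi=1+O(\ell)$. Hence $\zeta/\rho_0$ and $\rho_1/\rho_0$ are both $1+O(\ell)$, uniformly in $x$.

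It follows that $\chi_1\le[1+O(\ell)]\chi_{\rm R}$, and Eq. (23) gives the upper bound on $\chi$. The same argument with $f_1=0$ gives the upper bound on $C(k,0)$.

For the lower bound, the Cauchy–Schwarz inequality in the spectral representation of ${\cal L}$ gives, for any smooth $f$,

$$
M\chi\ge\frac{|\langle\nabla\psi^*\cdot\nabla f\rangle|^2}{z{\cal E}(f)+\langle|{\cal L}f|^2\rangle}.\tag{C2}
$$

Take $f=\sum_\mu f_1(x_\mu)$ with $f_1=(z+{\cal L}_{\rm R})^{-1}\psi_1$, where ${\cal L}_{\rm R}$ is the Rouse operator. Explicitly,

$$
f_1=\int_0^\infty dt\,e^{-zt}\sum_j\theta_j\exp\Big[i{\bf k}\cdot\sum_lP_{jl}(t){\bf R}_l-k^2\int_0^t\sum_lP_{jl}(t')^2dt'\Big],
$$

where the stochastic matrix $P_{jl}(t)$ is the heat kernel along the chain. Since $\sum_lP_{jl}^2\ge1/N$, the first and second derivatives of $f_1$ are bounded, uniformly as $z\to0$.

The average in the numerator of Eq. (C2) is a one-chain average of a bounded function. It therefore equals its ideal value $M\chi_{\rm R}$ up to $O(\ell)M$. In the denominator we use the Bochner identity, which follows by integrating by parts:

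$$
\langle|{\cal L}f|^2\rangle=\langle\|\nabla\nabla f\|^2+\nabla f^*\cdot\nabla\nabla H\cdot\nabla f\rangle .
$$

Apart from the Coulomb part of $\nabla\nabla H$, the denominator again consists of one-chain averages of bounded functions. Their ideal value is $\int\rho_0f_1^*{\cal L}_{\rm R}(z+{\cal L}_{\rm R})f_1=M\chi_{\rm R}$, and the error is $O(\ell)M$.

The Coulomb part is $T_1+T_2$, with

$$
T_1=\Big\langle\sum_j\theta_j\nabla_jf^*\cdot\nabla\nabla\Phi({\bf R}_j)\cdot\nabla_jf\Big\rangle,\qquad
T_2=\frac1V\sum_{\bf p}v(p)\Big\langle\Big|\sum_\mu B_{\bf p}(x_\mu)\Big|^2\Big\rangle,
$$

and $B_{\bf p}(x)=i\sum_j\theta_je^{i{\bf p}\cdot{\bf R}_j}\,{\bf p}\cdot\nabla_jf_1$.

In $T_1$, the rules of Appendix B and the symmetry $\phi\to-\phi$ replace $\nabla\nabla\Phi$ by $\langle\nabla\nabla\phi\,\sin\phi(x)\rangle_\phi$, integrated with $\zeta$. By Eq. (C1) and the Cauchy–Schwarz inequality, $T_1=O(\ell)M$.

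The function $B_{\bf p}$ is even in the charges, so

$$
T_2=\frac1V\sum_{\bf p}v(p)\left[\int\rho_1|B_{\bf p}|^2+\Big\langle\Big|\int\zeta B_{\bf p}\cos\phi(x)\Big|^2\Big\rangle_\phi\right].\tag{C3}
$$

The first term contributes $O(\ell)M$. In the second, write $\zeta\cos\phi(x)=\rho_0(1+r)$. By $1-\cos\phi\le|\phi|$ and Eq. (C1), $\langle r^2\rangle_\phi=O(\ell)$ uniformly in $x$. We estimate the two resulting parts separately.

By translation invariance, $\int\rho_0B_{\bf p}$ vanishes unless ${\bf p}=-{\bf k}$, where it equals $M\chi_{\rm R}$. On its own, this part contributes $M\alpha\chi_{\rm R}^2$.

The remainder $\int\rho_0\,rB_{\bf p}$ equals $i{\bf p}\cdot{\bf J}_{\bf p}$, where ${\bf J}_{\bf p}$ is the Fourier component of

$$
{\bf J}({\bf y})=\sum_j\int\rho_0\,r\,\theta_j\nabla_jf_1\,\delta({\bf y}-{\bf R}_j).
$$

The bead density of $\rho_0$ is the constant $c$. The Cauchy–Schwarz inequality therefore gives $\int\langle|{\bf J}|^2\rangle_\phi\,d^3y=O(\ell)\,cM$. By Parseval's identity and $p^2v(p)\le4\pi\ell$, the remainder on its own contributes at most $O(\ell)\kappa^2M$.

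The second term of Eq. (C3), summed over ${\bf p}$, is a squared norm. The triangle inequality thus gives $T_2=M[\alpha\chi_{\rm R}^2+O(\ell^{1/2})]$. Since $\chi_{\rm R}$ is bounded away from zero in the stated range, Eq. (C2) becomes

$$
\chi\ge\frac{\chi_{\rm R}^2}{\chi_{\rm R}+\alpha\chi_{\rm R}^2}-O(\ell^{1/2}),
$$

which is the required lower bound. Finally, $C(k,0)\ge\chi(k,z)$, and $\chi_{\rm R}\to1$ as $z\to0$. This gives the lower bound on $C(k,0)$ and completes the proof of Eq. (24).
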